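\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\FM}{\operatorname{FM}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\del}{\partial}
\newcommand{\topic}[1]{\medskip\noindent\emph{#1}\par\nopagebreak\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
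\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cohomology F-manifolds and the circle action]{Cohomology F-manifolds and the circle action in Hamiltonian Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to a theorem of Fabert, the symplectic field theory of a Hamiltonian mapping torus turns the sum of the Floer groups of all iterates into a cohomology F-manifold. We determine the range in which this holds. We first compute the underlying $L_\infty$-structure: it is equivalent to an explicit dg Lie algebra, whose bracket differs from the usual one by terms involving the BV operator. We then prove that the pair-of-pants product has a compatible extension for all slopes if and only if the circle acts trivially on all Floer complexes. In that case the F-manifold is smooth and flat. For Liouville domains the condition is an equality of ranks, and it fails already for $T^*S^1$. With parallel asymptotic markers the theorem holds without this condition, and the product also satisfies the integrability identity of Hertling and Manin.
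\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and summary}

The genus zero Gromov--Witten invariants of a closed symplectic manifold deform the small quantum product to a product of vector fields on quantum cohomology. This paper is concerned with the corresponding question for the pair-of-pants product of an open manifold.

Let $W$ be a compact connected symplectic manifold with contact-type boundary. As in \cite{F} we assume that it is semimonotone, that is, $\omega$ is a non-negative multiple of $c_1$ on $\pi_2(W)$. All complexes are $\IZ_2$-graded and defined over the universal Novikov field $\Lambda$, which we take with real coefficients. A number $s>0$ is \emph{regular} if it is not the period of a closed Reeb orbit. We then write $\CF(s)$ and $\HF(s)$ for the Floer complex and the Floer cohomology of a Hamiltonian of slope $s$. A slope $m$ is \emph{admissible} if all its positive multiples are regular, which is the case for almost every $m$. If $\phi$ is generated by a Hamiltonian of admissible slope $m$, we put
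$$Q=\bigoplus_{k\geq1}\HF(\phi^k)=\bigoplus_{k\geq1}\HF(km)$$
and call $k$ the \emph{weight}.

Fabert \cite{F} identifies $Q$ with the cylindrical contact homology of the mapping torus of $\phi$. The differential of full contact homology then gives an $L_\infty$-structure on $Q$, or equivalently an odd vector field $X$ with $[X,X]=0$. His main theorem \cite[Proposition 5.1 and Theorem 5.4]{F} states that the pair-of-pants product extends to a product $\star$ of vector fields on $Q$ with $\LL_X\star=0$, which is commutative and associative on the cohomology of $\LL_X$. This is what he calls a cohomology F-manifold. The integrability condition of Hertling and Manin \cite{HM} is left aside there, and no flat structure is obtained in the open case.

The $L_\infty$-structure was carried over to symplectic cohomology by Fabert and Salchow \cite{FS}. Later constructions, such as that of Borman, El Alami and Sheridan \cite{BES}, keep all asymptotic markers parallel to each other. We write $X^\parallel$ for the vector field on $Q$ obtained in this second way. Abouzaid, Groman and Varolgunes \cite{AGV} constructed an action of the whole framed $E_2$-operad on symplectic cochains with support in a compact set. Merkulov \cite{M} had shown earlier that a homotopy Gerstenhaber algebra determines an integrable cohomology F-manifold.

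Our first result computes $X$. We denote the BV operator by $\Delta$ and the usual bracket by
$$[x,y]=\Delta(xy)-(\Delta x)y-(-1)^{|x|}x\,\Delta y .$$

\begin{theorem}\label{A}
There is a dg BV algebra $\cA_{\geq1}=\bigoplus_{k\geq1}\cA_k$, modelling the complexes $\CF(km)$ with their product and circle action, such that $(Q,X)$ is the minimal model of the dg Lie algebra $\cA_{\geq1}$ with the bracket
$$\{x,y\}=[x,y]-\frac lk\,(\Delta x)y-(-1)^{|x|}\frac kl\,x\,\Delta y,\qquad x\in\cA_k,\ y\in\cA_l.$$
The minimal model for the bracket $[\cdot,\cdot]$ is $(Q,X^\parallel)$.
\end{theorem}

The extra terms arise because the markers of a branched cover rotate at different speeds. This was observed in \cite[Section 2.8]{FS}. There, as in \cite[Proposition 2.7]{F}, it is asserted that one nevertheless obtains the usual bracket. Theorem \ref{A} shows that the two brackets differ in general, although they agree on $\ker\Delta$.

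By an \emph{invariant product} we mean an even, weight-preserving $(1,2)$-tensor field $\star$ on $Q$ such that $\LL_X\star=0$, and whose value at the origin is, on each $\HF(km)\otimes\HF(lm)$, a nonzero multiple $c_{k,l}$ of the pair-of-pants product. This is weaker than the conclusion of the main theorem of \cite{F}. We say that the circle acts \emph{trivially} on a Floer complex if the spectral sequence converging to its $S^1$-equivariant cohomology degenerates at the first page. Our main result is the following.

\begin{theorem}\label{B}
The following statements are equivalent.
\begin{enumerate}
\item For every admissible slope there is an invariant product.
\item For every admissible slope, $X=0$.
\item For every admissible slope, $X=X^\parallel=0$, and the pair-of-pants product extends to a flat F-manifold structure on $Q$. That is, there is a vector field $F$ such that $v\star w=\del_v\del_wF$, for constant $v$ and $w$, is an associative product with this value at the origin.
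\item The circle acts trivially on $\CF(s)$ for every regular $s$.
\end{enumerate}
For a Liouville domain they are also equivalent to
\begin{enumerate}
\item[(5)] $\dim\HF(s)=\dim H^*(W)$ for every regular $s$.
\end{enumerate}
If \textup{(4)} fails, there is no invariant product for any sufficiently small admissible slope. If the circle acts nontrivially on symplectic cochains, for instance if $\Delta\neq0$ on $\SH(W)$, there is none for any admissible slope.
\end{theorem}

Thus the main theorem of \cite{F} does not hold in the stated generality. It fails for $T^*S^1$ and $T^*S^3$, and for some slope it fails for every Liouville domain with infinite-dimensional symplectic cohomology. Remark \ref{gap} identifies the boundary component that is missing from its proof. For those $W$ for which it does hold, it improves to a flat F-manifold in the sense of Manin \cite{Ma}, and the associativity of $\star$ is the oriented WDVV equation for $F$.

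After a change of markers one obtains a theorem for every $W$, which includes integrability.

\begin{theorem}\label{C}
For every $W$ and every admissible slope the following hold.
\begin{enumerate}
\item $(Q,X^\parallel)$ is an integrable cohomology F-manifold whose product at the origin is the pair-of-pants product. If the circle acts trivially on all $\CF(km)$, then it is flat and $X=X^\parallel=0$.
\item With an odd variable $\theta$, the space $Q\oplus\theta Q$ is an integrable cohomology F-manifold. It receives a morphism of dg manifolds from $(Q,X)$ whose differential at the origin is the injection $x\mapsto x-\frac1k\theta\Delta x$.
\end{enumerate}
\end{theorem}

Flatness cannot be required in general. An affine structure preserved by $X^\parallel$ would make this vector field linear, and hence zero.

The first sentence of Theorem \ref{C} is a finite slope version of what follows by combining \cite{AGV} with \cite{M}. The passage from degeneration to a flat structure follows Barannikov and Kontsevich \cite{BK,B}; see also \cite{KKP,KMS}. To our knowledge Theorem \ref{A}, the vanishing criterion for $X$ and the obstruction in Theorem \ref{B} are new.

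We should make two limitations explicit. First, we do not have a necessary and sufficient condition for one fixed slope. Second, we define $X$ by counting Floer solutions over the spaces of branched covers described in \cite[Proposition 2.7]{F}, but we achieve transversality as in our appendix and not by the multivalued perturbations of \cite{F}. The counterexamples in Corollary \ref{counter} use only the binary bracket on cohomology and do not depend on this choice.

\section{Chain level operations in Hamiltonian Floer theory}

\topic{Framed configurations}

For $r\geq2$ let $\FM(r)$ be the Fulton--MacPherson compactification of the space of configurations $(p_1,\dots,p_r)$ in $\IC$ modulo translations and positive dilations. It is a compact oriented manifold with corners of dimension $2r-3$, with no cohomology above degree $r-1$. Let $\FM(1)$ be a point. We write $\varphi_{ij}:\FM(r)\to S^1$ for the direction of $p_i-p_j$.

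The spaces $\cF(r)=\FM(r)\times(S^1)^r$ form the framed Fulton--MacPherson operad. The $i$-th circle coordinate $\vartheta_i$ is the asymptotic marker at the input $p_i$. The marker at the output $\infty$ is the positive real axis. To compose at an input, one rotates the inserted configuration and its markers by the marker of that input. We denote by $C_*(\cF)$ the operad of real semi-algebraic chains \cite{HLTV}. Its homology is the operad $\BV$ of Batalin--Vilkovisky algebras \cite{Ge}.

We shall often use \emph{rectification} \cite{Hi}: in characteristic zero, restriction along a quasi-isomorphism of coloured dg operads is an equivalence between the homotopy categories of algebras. The inverse is given by a bar construction, which applies equally to $\IZ_2$-graded complexes.

The following finite slope variant of the main theorem of \cite{AGV} is proved in the appendix. Here $z$ is an even variable of weight one.

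\begin{proposition}\label{floer}
For each admissible $m$ there is a weight-graded complex of $\Lambda[z]$-modules $A=\bigoplus_{k\geq0}A_k$ with a $\Lambda[z]$-multilinear, weight-preserving action of $C_*(\cF)$, with the following properties. For $k\geq1$ we have $A_k\simeq\CF(km)$, the operations are given by counts of Floer solutions, and $z$ induces the continuation maps. The space $H(A_0)$ is spanned by a unit for the product. Up to quasi-isomorphism, $A$ depends only on $W$ and $m$.
\end{proposition}

\topic{A strict model}

We need the formality theorem of Giansiracusa and Salvatore in its explicit form. Let $G(r)$ be Kontsevich's dg algebra of admissible graphs. It contains closed elements $a_{ij}=a_{ji}$ of degree one, the graphs with a single edge. Put $\cG(r)=G(r)\otimes\bigwedge(\eta_1,\dots,\eta_r)$, with closed generators $\eta_i$ of degree one.

\begin{theorem}[\cite{GS}]\label{GS}
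The $\cG(r)$ form a cooperad in dg algebras. There are quasi-isomorphisms of dg algebras
$$\Omega^*(\cF(r))\xleftarrow{\ I\ }\cG(r)\xrightarrow{\ \pi\ }H^*(\cF(r)),$$
where $\Omega^*$ denotes semi-algebraic forms. They send $a_{ij}$ and $\eta_i$ to the angular forms of $\varphi_{ij}$ and $\vartheta_i$, and to their classes, respectively. The map $\pi$ restricts to a quasi-isomorphism $G(r)\to H^*(\FM(r))$. The dual maps $C_*(\cF)\to\cG^*\leftarrow\BV$ are quasi-isomorphisms of operads.
\end{theorem}

If a subset $S$ of the inputs is collapsed to a single input, also called $S$, then the cocomposition is given by
\begin{equation}\label{cocomp}
\eta_i\mapsto\eta_S\otimes1+1\otimes\eta_i,\qquad a_{ii'}\mapsto\eta_S\otimes1+1\otimes a_{ii'},\qquad a_{ij}\mapsto a_{Sj}\otimes1
\end{equation}
for $i,i'\in S$ and $j\notin S$. Generators that do not involve $S$ go to the first factor.

We rectify $A$ to an algebra $\cA'$ over $\cG^*$ and restrict it to $\BV$. To make it unital, choose an even cycle $e\in\cA'_0$ representing the unit and set
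$$\cA=(\Lambda[z]\oplus\cA')[e^{-1}].$$
Differential operators extend uniquely to localizations, so $\cA$ is a unital dg BV algebra over $\Lambda[z]$. Localization is exact, so $H(\cA)=(\Lambda[z]\oplus H(\cA'))[e^{-1}]=H(\cA')$. Hence $\cA'\to\cA$ is a quasi-isomorphism. We write $\del$ for the differential. The element $z=z\cdot1\in\cA_1$ represents the unit class in $\HF(m)$, and
\begin{equation}\label{central}
\del z^a=0,\qquad\Delta z^a=0,\qquad[z^a,\cdot]=0\qquad(a\geq1).
\end{equation}
The direct limit $\cA_\infty$ of the $\cA_k$ under multiplication by $z$ computes $\SH(W)$.

\topic{The circle action}

Up to sign, the differentials $\Delta_1=\Delta,\Delta_2,\dots$ of the equivariant spectral sequence of $\cA_k$, $1\leq k\leq\infty$, are given as follows. A \emph{zigzag of length $f$} is a sequence $x_0,\dots,x_{f-1}$ with
$$\del x_0=0,\qquad\del x_i=\Delta x_{i-1}\quad(0<i<f).$$
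If $\Delta_1,\dots,\Delta_{f-1}$ vanish, then every class is represented by the first term of such a zigzag. In that case $\Delta_f[x_0]=[\Delta x_{f-1}]$ is a well-defined operator on $H(\cA_k)$. The circle acts trivially when all $\Delta_f$ vanish.

\section{The $L_\infty$-structure of the mapping torus}

In our conventions the operations of an $L_\infty$-algebra are odd and graded symmetric. They are the Taylor coefficients of its vector field.

\topic{Branched covers}

A holomorphic curve in the symplectization of the mapping torus consists of a branched cover $h$ of the cylinder $\IC^*$ and a solution of the Floer equation with one-form proportional to $d\arg h$. Its markers point in directions in which $h$ is positive \cite[Lemma 2.3 and Proposition 2.7]{F}. Let $\vec k=(k_1,\dots,k_r)$ be the weights of the inputs. We rotate the domain so that the output marker is the positive real axis. After a shift in the target we then have $h(p)=\prod_j(p-p_j)^{k_j}$. Therefore the compactified space of domains is
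$$\cM(\vec k)=\{\chi_1=\dots=\chi_r=1\}\subset\cF(r),\qquad\chi_i=\vartheta_i^{k_i}\prod_{j\neq i}\varphi_{ij}^{k_j}.$$
It is a covering of $\FM(r)$ of degree $k_1\cdots k_r$, and we orient it accordingly. For $r\geq2$ put
$$\ell_{\vec k}=\frac1{k_1\cdots k_r}\,[\cM(\vec k)]\in C_{2r-3}(\cF(r)).$$

\begin{lemma}
The chains $\ell_{\vec k}$ satisfy the $L_\infty$-relations.
\end{lemma}

\begin{proof}
The fundamental chains of the $\FM(r)$ satisfy these relations, with one term for each subset $S$ of colliding points. Give the new input $S$ the weight $k_S=\sum_{i\in S}k_i$, and use primes and double primes for the outer and inner configuration. Under composition we have $\chi_i=\chi'_S\chi''_i$ for $i\in S$ and $\chi_j=\chi'_j$ for $j\notin S$. So $\cM(\vec k')\times\cM(\vec k'')$ maps to the corresponding face of $\cM(\vec k)$. A point of this face has $k_S$ preimages, one for each solution $\vartheta_S$ of $\chi'_S=1$. The map preserves orientations because rotations do. Its degree $k_S$ cancels the factor $1/k_S$ in $\ell_{\vec k'}$.
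\end{proof}

\begin{definition}
The vector field $X$ on $Q=H(A_{\geq1})$ is obtained by homotopy transfer from the $L_\infty$-structure which the chains $\ell_{\vec k}$ define on $A_{\geq1}$. The vector field $X^\parallel$ is obtained in the same way from the chains $[\FM(r)\times\{1\}^r]$.
\end{definition}

\topic{The binary bracket}

The group $H_1(\cF(2))$ has a basis of three circles, on which $\varphi_{12}$, $\vartheta_1$ and $\vartheta_2$ respectively rotate once. The last two act as $(\Delta x)y$ and $(-1)^{|x|}x\Delta y$. The sum of all three is the rotation of the whole configuration, which acts as $\Delta(xy)$. So the first acts as $[x,y]$. On the cycle $\ell_{(k,l)}$ the map $\varphi_{12}$ has degree one. Since $\chi_1$ and $\chi_2$ are constant on it, $\vartheta_1$ and $\vartheta_2$ have degrees $-l/k$ and $-k/l$. This proves
\begin{equation}\label{binary}
[\ell_{(k,l)}]=\{\cdot,\cdot\}\in\BV(2).
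\end{equation}

\topic{The higher brackets}

\begin{proof}[Proof of Theorem \ref{A}]
We regard all operads as coloured by positive weights, the weight of the output being the sum of the weights of the inputs. The chains $\ell_{\vec k}$ define a morphism from the coloured $L_\infty$-operad to $C_*(\cF)$. Let $\ell$ be its composite with $C_*(\cF)\to\cG^*$. By the construction of $\cA'$, the pair $(Q,X)$ is the minimal model of $\cA'_{\geq1}$ with the structure $\ell$.

For each $\vec k$ consider the closed elements
$$\omega_i=k_i\eta_i+\sum_{j\neq i}k_ja_{ij}\in\cG(r).$$
By \eqref{cocomp}, cocomposition sends $\omega_i$ to $\omega_S\otimes1+1\otimes\omega_i$ if $i\in S$, and to $\omega_i\otimes1$ otherwise. Since cocomposition is multiplicative, we obtain coloured suboperads
\begin{align*}
\cG^*_\omega(\vec k)&=\big(\cG(r)/(\omega_1,\dots,\omega_r)\big)^*\subset\cG^*(r),\\
\BV_\omega(\vec k)&=\big(H^*(\cF(r))/(\pi\omega_1,\dots,\pi\omega_r)\big)^*\subset\BV(r).
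\end{align*}
As $k_i\neq0$, the relation $\omega_i=0$ simply eliminates $\eta_i$. The two quotients are therefore $G(r)$ and $H^*(\FM(r))$. By Theorem \ref{GS} the map $\BV_\omega\to\cG^*_\omega$ is a quasi-isomorphism.

The form $I(\omega_i)$ is the angular form of $\chi_i$, so it vanishes on $\cM(\vec k)$. Since $I$ is multiplicative, $\ell$ takes values in $\cG^*_\omega$. The coloured $L_\infty$-operad is cofibrant. Hence $\ell$ is homotopic to a morphism $\ell'$ with values in $\BV_\omega$. Homotopic morphisms give quasi-isomorphic $L_\infty$-structures on $\cA'_{\geq1}$.

Now $\BV_\omega(\vec k)$ vanishes above degree $r-1$, while $\ell'_{\vec k}$ has degree $2r-3$. Thus $\ell'_{\vec k}=0$ for $r\geq3$. For $r=2$ it is determined by its homology class \eqref{binary}. Finally, $\cA'\to\cA$ is a quasi-isomorphism of dg BV algebras, so it preserves the bracket $\{\cdot,\cdot\}$.

The same argument with $\omega_i=\eta_i$ proves the statement about $X^\parallel$.
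\end{proof}

\topic{Adding an odd variable}

There is a useful second description of $\{\cdot,\cdot\}$, modelled on the string bracket \cite{CS} of a product with a circle. Let $\cB=\cA\oplus\theta\cA$, where $\theta$ is odd, closed and of weight zero. For $x,y\in\cA_k$ set
$$\Delta_\cB(x+\theta y)=\Delta x+ky-\theta\Delta y.$$
This is the sum of $\Delta$ and the composite of two derivations, namely $\del/\del\theta$ and multiplication by the weight. It squares to zero and anticommutes with $\del$. So $\cB$ is a dg BV algebra containing $\cA$ as a sub-BV algebra.

Let $u$ be an even variable. For a weight-graded space, $[[u]]$ and $((u))$ are applied to each weight separately. We give $\cB_{\geq1}[[u]]$ the differential $\del+u\Delta_\cB$ and the bracket of $\cB$.

\begin{lemma}\label{iota}
The map $\iota(x)=x-\frac1k\theta\Delta x$, $x\in\cA_k$, is a morphism of dg Lie algebras from $(\cA_{\geq1},\{\cdot,\cdot\})$ to $\cB_{\geq1}$. As a map to $\cB_{\geq1}[[u]]$ it is a quasi-isomorphism, with left inverse the chain map $\rho$ that sets $u=\theta=0$.
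\end{lemma}

\begin{proof}
The map $\iota$ commutes with $\del$ and identifies $\cA_k$ with the kernel of $\Delta_\cB$ on $\cB_k$. For $x\in\cA_k$ and $y\in\cA_l$ the bracket $[\iota x,\iota y]=\Delta_\cB(\iota x\cdot\iota y)$ again lies in this kernel. Its $\theta$-free part is
$$\Delta(xy)-(k+l)\Big(\frac1k(\Delta x)y+(-1)^{|x|}\frac1l\,x\Delta y\Big)=\{x,y\}.$$
Next, $\cB_k=\iota\cA_k\oplus\theta\cA_k$ as $\del$-complexes, and $\Delta_\cB(\theta y)=k\,\iota(y)$. So $\cB_k[[u]]/\iota\cA_k$ is the cone of an isomorphism $\theta\cA_k[[u]]\to u\,\iota\cA_k[[u]]$, and is acyclic.
\end{proof}

\section{Cohomology F-manifolds}

A tensor field of type $(1,s)$ on a graded space $V$ is a sequence of linear maps $S^rV\otimes V^{\otimes s}\to V$, $r\geq0$, thought of as its Taylor coefficients. To suppress Koszul signs we write identities for even vector fields, allowing odd parameters.

\begin{definition}
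A dg manifold $(V,Y)$ with a $(1,2)$-tensor field $\star$ is a \emph{cohomology F-manifold} if $\LL_Y\star=0$ and the induced product on the $\LL_Y$-cohomology of vector fields is commutative and associative. It is \emph{integrable} if on this cohomology
\begin{equation}\label{HM}
\LL_{v\star w}\star=v\star\LL_w\star+\,w\star\LL_v\star .
\end{equation}
\end{definition}

We use the minimal model theorem \cite[Section 4.5]{K}. An $L_\infty$-algebra $(V,\tilde Y)$ is isomorphic to the product of its minimal model $(H(V),Y)$ and a linear contractible $L_\infty$-algebra $C$. The minimal model is unique up to isomorphism. In our situation all these maps can be chosen to preserve weights.

\begin{lemma}\label{transfer}
A $\tilde Y$-invariant $(1,2)$-tensor field on $V$ induces a $Y$-invariant one on $H(V)$, and conversely, compatibly with the values at the origin on cohomology. If $V$ is an integrable cohomology F-manifold, then so is $H(V)$.
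\end{lemma}

\begin{proof}
Write $V=H(V)\times C$. Let $j$ extend a vector field on $H(V)$ constantly along $C$. Let $\pr$ restrict a vector field to $H(V)\times0$ and discard its $C$-component. These are chain maps, $\pr\circ j$ is the identity, and $j$ preserves Lie brackets. Since $C$ is contractible, they are inverse isomorphisms on cohomology. Given $\tilde\star$ on $V$, set $v\star w=\pr(jv\mathbin{\tilde\star}jw)$. On cohomology $j$ then preserves products and brackets, so all identities carry over. Conversely, given $\star$, pull it back along the projection to $H(V)$ and extend it by zero in the directions of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}, except for the flat case]
Let $V$ be $\cA_{\geq1}$ or $\cB_{\geq1}$, with the vector field $\tilde Y(q)=\del q+\frac12[q,q]$. Regard the product of $V$ as a constant tensor field $\star$. It is commutative and associative. For any vector fields $v,a,b$ we have
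$$(\LL_v\star)(a,b)=(\del_av)\,b+a\,\del_bv-\del_{ab}v .$$
The right-hand side is a derivation in $v$, which gives \eqref{HM}. For $v=\tilde Y$ we have $\del_a\tilde Y=\del a+[q,a]$. This is a derivation in $a$, which gives $\LL_{\tilde Y}\star=0$. Now apply Lemma \ref{transfer}. By Theorem \ref{A} the minimal model of $\cA_{\geq1}$ is $(Q,X^\parallel)$. The cohomology of $\cB_{\geq1}$ is $Q\oplus\theta Q$, and the morphism in (2) is induced by $\iota$.
\end{proof}

\section{Obstructions to a big pair-of-pants product}

For the usual bracket the unit is central. For the bracket of the mapping torus, \eqref{central} gives
\begin{equation}\label{unit}
\{z^a,y\}=-\frac aj\,z^a\Delta y\qquad(y\in\cA_j).
\end{equation}
So deforming in the direction of the unit switches on the equivariant differential, with a coefficient that depends on the weight. We show that no product is compatible with this dependence.

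For $j\leq N\leq\infty$ let $\kappa:\cA_j\to\cA_N$ be multiplication by $z^{N-j}$, or the canonical map to the direct limit.

\begin{proposition}\label{obstruction}
Let $m$ be admissible, $f\geq1$ and $N\leq\infty$. Assume that $\Delta_1,\dots,\Delta_{f-1}$ vanish on $H(\cA_N)$. Assume also that for some $k$ with $1\leq k\leq N-2f-1$ there is a zigzag $x_0,\dots,x_{f-1}$ in $\cA_k$ with $\kappa[\Delta x_{f-1}]\neq0$. Then there is no invariant product for the slope $m$.
\end{proposition}

\begin{proof}
Suppose that there is one, and put $c_j=c_{j,1}\neq0$. By Theorem \ref{A} and Lemma \ref{transfer} we obtain a weight-preserving tensor field $\tilde\star$ on $\cA_{\geq1}$ that is invariant under $\tilde X(q)=\del q+\frac12\{q,q\}$.

Fix $a\in\{1,2\}$ and an even formal parameter $\tau$. By \eqref{central} and \eqref{unit}, $\tilde X$ vanishes along the line $q=\tau z^a$, and its linearization there is
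$$Dy=\del y-\tau\,\frac aj\,z^a\Delta y\qquad(y\in\cA_j).$$
At a zero of $\tilde X$, the equation $\LL_{\tilde X}\tilde\star=0$ says that $D$ is a derivation of $\tilde\star$. Since $Dz=0$, the map
$$\Psi(y)=y\mathbin{\tilde\star_{\tau z^a}}z=\sum_{i\geq0}\tau^i\Psi_i(y)$$
commutes with $D$. The term $\Psi_i$ raises the weight by $ai+1$, and $\Psi_0$ induces multiplication by $c_jz$ on $H(\cA_j)$.

Put $b_i(j)=\prod_{n=0}^{i-1}(j+na)/a$. For any $y_i\in\cA_{j+ai}$, with $y_{-1}=0$, we have
\begin{equation}\label{D}
D\sum_{i\geq0}\frac{\tau^i}{b_i(j)}\,y_i=\sum_{i\geq0}\frac{\tau^i}{b_i(j)}\,\big(\del y_i-z^a\Delta y_{i-1}\big).
\end{equation}
In particular,
$$x=\sum_{i<f}\frac{\tau^i}{b_i(k)}\,z^{ai}x_i\qquad\text{satisfies}\qquad Dx=-\frac{\tau^f}{b_f(k)}\,z^{af}\Delta x_{f-1}.$$
Write $\Psi x=\sum_i\tau^iy_i/b_i(k+1)$, and compare the coefficients in $D\Psi x=\Psi Dx$ using \eqref{D}. Those of $\tau^i$ with $i<f$ show that $\kappa y_0,\dots,\kappa y_{f-1}$ is a zigzag in $\cA_N$. Its initial class is $c_k\kappa[x_0]$. Since $\Delta_f$ is well defined on $H(\cA_N)$, it follows that
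$$\kappa[\Delta y_{f-1}]=c_k\,\kappa[\Delta x_{f-1}].$$
The coefficient of $\tau^f$ has weight $k+af+1\leq N$ and gives
$$\frac1{b_f(k+1)}\,\kappa[\Delta y_{f-1}]=\frac{c_{k+af}}{b_f(k)}\,\kappa[\Delta x_{f-1}].$$
Since $\kappa[\Delta x_{f-1}]\neq0$, we conclude that
\begin{equation}\label{ratio}
\frac{c_{k+af}}{c_k}=\prod_{n=0}^{f-1}\frac{k+na}{k+na+1}.
\end{equation}

For $a=1$ the same argument applies to the zigzag $z^fx_i$ in $\cA_{k+f}$, because $k+2f+1\leq N$. Multiplying the two resulting identities gives
$$\frac{c_{k+2f}}{c_k}=\prod_{n=0}^{2f-1}\frac{k+n}{k+n+1}.$$
By \eqref{ratio} with $a=2$, the left-hand side also equals the product of the factors with even $n$ alone. The remaining factors lie strictly between $0$ and $1$. This is a contradiction.
\end{proof}

\section{Flat F-manifolds}

\begin{proposition}\label{flat}
Let $m$ be admissible, and assume that the circle acts trivially on $\CF(km)$ for all $k\geq1$. Then $X=X^\parallel=0$. In suitable coordinates on $Q$, the product of Theorem \ref{C}\textup{(1)} has the form $v\star w=\del_v\del_wF$.
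\end{proposition}

\begin{proof}
The construction of $F$ follows \cite{B}. The vanishing of $X$ will come from Lemma \ref{iota}.

\emph{Step 1: a trivialization.} Split $\cA_k=H_k\oplus K_k\oplus\del K_k$, where $H_k$ consists of cycles representing the cohomology and $\del$ is injective on $K_k$. We identify $Q$ with $\bigoplus_{k\geq1}H_k$. The differential that $\del+u\Delta$ induces on $H_k[[u]]$ by homotopy transfer is zero, since its first nonzero coefficient would be a nonzero $\Delta_f$. So there is a linear map $\Phi$ extending each element of $H_k$ to a $(\del+u\Delta)$-cycle. For $x\in K_k$ set $\Phi x=x$ and $\Phi\del x=(\del+u\Delta)x$. We obtain a $u$-linear automorphism $\Phi$ of $\cA_{\geq1}[[u]]$ with
$$\Phi\equiv\mathrm{id}\pmod u,\qquad(\del+u\Delta)\Phi=\Phi\del .$$

\emph{Step 2: a Maurer--Cartan element.} Let $q$ be the generic even point of $Q$. We consider functions of $q$ with values in $\prod_{k\geq1}\cA_k((u))$ whose component in each weight is polynomial. A subscript $+$ denotes the part with non-negative powers of $u$. For a weight-preserving function $\Gamma$ without negative powers of $u$, put
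$$J=\Phi^{-1}\big(u(e^{\Gamma/u}-1)\big).$$
The weight $k$ component of $J_+$ is $\Phi^{-1}\Gamma_k$ plus a polynomial expression in the components of $\Gamma$ of lower weight. So there is a unique $\Gamma$ with $J_+=q$, and its linear term is $\Phi q$. Write $J=q+u^{-1}J_1+u^{-2}J_2+\cdots$.

On functions without negative powers of $u$ define
$$Ty=\big(\Phi^{-1}(e^{\Gamma/u}y)\big)_+ .$$
This operator is the sum of $\Phi^{-1}$ and an operator that raises the weight, so it is invertible. Let $\mu=(\del+u\Delta)\Gamma+\frac12[\Gamma,\Gamma]$ and $D_\Gamma=\del+u\Delta+[\Gamma,\cdot]$. Since $\Delta$ has order two,
$$(\del+u\Delta)(e^{\Gamma/u}y)=e^{\Gamma/u}\big(u^{-1}\mu\,y+D_\Gamma y\big).$$
Taking $y=1$ gives $\del J=\Phi^{-1}(e^{\Gamma/u}\mu)$, and so $T\mu=\del J_+=\del q=0$. Hence
$$\mu=0,\qquad\del J=0,\qquad TD_\Gamma=\del T.$$

\emph{Step 3: the vector fields vanish.} The equation $\mu=0$ says that $\Gamma$ is an $L_\infty$-morphism from $(Q,0)$ to $\cA_{\geq1}[[u]]$, with differential $\del+u\Delta$ and bracket $[\cdot,\cdot]$. Setting $u=0$ gives a morphism $\alpha:(Q,0)\to(\cA_{\geq1},[\cdot,\cdot])$ with linear term $q$. This is a quasi-isomorphism, so $X^\parallel=0$.

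On the other hand, $\cA_{\geq1}[[u]]$ is a dg Lie subalgebra of $\cB_{\geq1}[[u]]$, and $\rho\Phi q=q$. By Lemma \ref{iota} both arrows in
$$(Q,0)\xrightarrow{\ \Gamma\ }\cB_{\geq1}[[u]]\xleftarrow{\ \iota\ }(\cA_{\geq1},\{\cdot,\cdot\})$$
are quasi-isomorphisms. Theorem \ref{A} now gives $X=0$.

\emph{Step 4: the potential.} Let $F$ be the cohomology class of $J_1$, which is a vector field on $Q$. Differentiating $J$ in constant directions $v$ and $w$ gives
$$T(\del_v\Gamma)=v,\qquad T\big(\del_v\Gamma\,\del_w\Gamma+u\,\del_v\del_w\Gamma\big)=\del_v\del_wJ_1 .$$
The first identity extends to non-constant $v$ by linearity over functions. The cycle $\del_v\del_wJ_1$ is cohomologous to $\xi=\del_v\del_wF$, and $\xi=T(\del_\xi\Gamma)$. Since $T$ is an isomorphism of complexes,
$$\del_v\Gamma\,\del_w\Gamma+u\,\del_v\del_w\Gamma-\del_\xi\Gamma$$
is $D_\Gamma$-exact. Setting $u=0$, we find that $\del_v\alpha\,\del_w\alpha-\del_\xi\alpha$ is exact for $\del+[\alpha,\cdot]$. Take $\alpha$ as the inclusion of the minimal factor in Lemma \ref{transfer}. The projection $\pr$ then kills exact terms, so $v\star w=\xi=\del_v\del_wF$. This product is associative on the nose because $X^\parallel=0$.
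\end{proof}

This also completes the proof of Theorem \ref{C}.

\begin{proof}[Proof of Theorem \ref{B}]
Proposition \ref{flat} gives (4)$\Rightarrow$(3), and (3)$\Rightarrow$(2) is clear. If $X=0$, the constant pair-of-pants product is invariant, so (2)$\Rightarrow$(1).

Assume that (4) fails at the slope $s$, and let $\Delta_f$ be the first nonzero differential on $\HF(s)$. The set of periods is closed, so $s$ lies in an open interval $U$ of regular slopes. Within $U$ the continuation maps are equivariant quasi-isomorphisms. Let $m$ be admissible and so small that $(2f+2)m$ is less than the length of $U$. Choose $k\geq1$ such that $km$ and $Nm$ lie in $U$, where $N=k+2f+1$. Then $\kappa:\cA_k\to\cA_N$ is a quasi-isomorphism, and $\Delta_f$ is the first nonzero differential on both sides. Proposition \ref{obstruction} shows that there is no invariant product for $m$. This proves (1)$\Rightarrow$(4) and the statement about small slopes.

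Next let $m$ be any admissible slope, and let $\Delta_f$ be the first nonzero differential on $\SH(W)=H(\cA_\infty)$. A zigzag in $\cA_\infty$ consists of finitely many elements and equations, so it comes from some $\cA_k$. Thus Proposition \ref{obstruction} applies with $N=\infty$.

Finally let $W$ be a Liouville domain. In the proof of \cite[Theorem 1.1]{Z}, Zhao shows that in characteristic zero the cohomology of $\CF(s)((u))$, with the equivariant differential, is $H^*(W)((u))$. Her assumption that the contact form is nondegenerate is harmless, because a small perturbation does not change $\CF(s)$ for regular $s$. So the equivariant spectral sequence gives $\dim\HF(s)\geq\dim H^*(W)$, with equality exactly when it degenerates. Hence (4)$\Leftrightarrow$(5).
\end{proof}

\section{Examples and Reeb dynamics}

The simplest counterexamples need only the homology class \eqref{binary}. They use neither Proposition \ref{floer} nor formality.

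\begin{corollary}\label{counter}
Suppose that there are $x,y\in\SH(W)$ with $\Delta x=\Delta y=0$ and $\Delta(xy)\neq0$. Then there is no invariant product for any admissible slope. This remains true if the binary bracket is rescaled by arbitrary nonzero constants depending on the weights. The hypothesis holds for the disc cotangent bundles of $S^1$ and $S^3$.
\end{corollary}

\begin{proof}
For large $k$ we can lift $x$ and $y$ to classes in $\HF(km)$ that are killed by $\Delta$. Let $z\in\HF(m)$ be the unit class. By \eqref{binary},
$$\{z,x\}=\{z,y\}=0,\qquad\{z,xy\}=-\frac1{2k}\,z\Delta(xy)\neq0 .$$
But $X$ has no linear term, so the part of $\LL_X\star=0$ that is linear in $q$ says that $\{z,\cdot\}$ is a derivation of the product at the origin. This is a contradiction.

For the examples we use that Viterbo's isomorphism preserves the BV structure \cite{A}, together with the computation in \cite{Men}. We have $\SH(T^*S^1)=\Lambda[w^{\pm1},\xi]$ and $\SH(T^*S^3)=\Lambda[w,\xi]$, with $w$ even and $\xi$ odd. In both cases $\Delta w=\Delta\xi=0$ and $\Delta(w\xi)\neq0$.
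\end{proof}

For $T^*S^1$ the difference between the two brackets is easy to see. Here $\Delta(w^a\xi)=aw^a$. Let $E_{a,k}$ be the class $k\,w^a\xi$ in weight $k$. Then
$$\{E_{a,k},E_{b,l}\}=(bk-al)\,E_{a+b,k+l},\qquad[w^a\xi,w^b\xi]=(b-a)\,w^{a+b}\xi .$$
So the mapping torus gives the Goldman bracket of the two-torus, whereas parallel markers give the bracket of the Witt algebra.

\begin{remark}\label{gap}\normalfont
In \cite[Section 4]{F} the moduli spaces for $\star$ are cut out by the condition $\arg h(p^*)=0$ at an auxiliary point $p^*$. Collisions of $p^*$ with a further puncture $p_j$ are excluded because they have codimension two in the moduli space of curves. However, $\arg h(p^*)$ changes by $2\pi k_j$ when $p_j$ goes once around $p^*$. The closure of the hypersurface $\arg h(p^*)=0$ therefore contains the whole circle of phases of $h$ over the collision locus. This is a boundary component of codimension one, and it is not among those counted in \cite[Lemma 5.2]{F}.
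\end{remark}

By \cite[Theorem 6.1]{F}, a nontrivial $L_\infty$-structure forces the existence of a closed Reeb orbit. For Liouville domains we can now say exactly what nontriviality means.

\begin{corollary}
Let $W$ be a Liouville domain. Then $X\neq0$ for some admissible slope if and only if $\dim\HF(s)>\dim H^*(W)$ for some regular $s$. If this happens for a star-shaped domain in $\IR^{2n}$, $n\geq2$, with dynamically convex boundary, then there are infinitely many simple closed Reeb orbits.
\end{corollary}

\begin{proof}
The first statement is the equivalence of (2) and (5) in Theorem \ref{B}. \c{C}ineli, Ginzburg and G\"urel \cite{CGG} prove that $\dim\HF(s)=1$ for all $s>0$ when a dynamically convex star-shaped domain has only finitely many simple closed orbits. This gives the second statement.
\end{proof}

\section*{Appendix: Floer operations at finite slope}

We prove Proposition \ref{floer}. The statement is modelled on \cite{AGV}, and the cells below are those of the Boardman--Vogt construction. The analytic input consists of the usual transversality, gluing and orientation theory for compact families of domains, as in \cite[Section 9]{S} and \cite{A,R}, and the maximum principle \cite[Lemma 19.1]{R}.

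\topic{Domains}

For $r\geq0$ let $\cD(r)$ be the space of $r$-tuples of complex affine maps that embed the closed unit disc as disjoint discs in the open unit disc. These spaces form an operad without identity. A point of $\cD(r)$ determines a surface, the complement in $\IC$ of the centres. The punctured little discs and the exterior of the unit disc are its cylindrical ends.

Let $\cP$ be the dg operad without identities whose colours are the integers $k\geq1$, and for which $\cP(k_1,\dots,k_r;k)$ is the complex of smooth singular chains on $\cD(r)$ if $k\geq\sum k_i$, and zero otherwise. Its cobar--bar resolution $\Omega B\cP\to\cP$ is a quasi-isomorphism. As a graded operad, $\Omega B\cP$ is freely generated by rooted trees $T$ with coloured edges and with a smooth simplex $\Delta^{d_v}\to\cD(r_v)$ at each vertex $v$. The symmetric group acts freely on $\cD(r)$. Hence such a decorated tree has no nontrivial automorphisms, even if the leaves may be permuted.

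To $T$ we attach the cell
$$P_T=\prod_v\Delta^{d_v}\times[0,\infty]^{E},$$
where $E$ is the set of internal edges. It parametrizes the surfaces obtained by gluing those of the vertices, with necks of the given lengths. Its faces are of three kinds, which correspond to the three parts of the differential of $\Omega B\cP$.
\begin{enumerate}
\item A face of one of the simplices gives the cell of another tree.
\item A face where an edge has length zero is, by the shuffle subdivision of a product of two simplices, a union of cells of trees in which that edge is contracted.
\item A face where an edge has infinite length is the product of the cells of the two trees obtained by cutting that edge.
\end{enumerate}

\topic{Floer data}

For each $k$ fix a regular pair $(H_k,J_k)$ on the completion of $W$, with $H_k=kmR$ for large values of the radial coordinate $R$. A Floer datum on a surface with coloured ends consists of a one-form $K$ with values in functions on the completion, and a domain-dependent compatible almost complex structure $J$. Far out on an end of colour $k$ we require $(K,J)=(H_k\,dt,J_k)$. For large $R$ we require that $J$ be of contact type and that $K=R\beta$ with $d\beta\leq0$. Since the colour of the output is at least the sum of those of the inputs, such data exist. They form a contractible space.

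We choose data over the $P_T$ by induction on the dimension. They are continuous, and smooth on each piece of a polyhedral subdivision. On $\del P_T$ they are prescribed by (1)--(3). These prescriptions agree on overlaps because the shuffle product is associative and commutative. Near the faces (3) we use glued data and a product subdivision, and we extend to the interior by contractibility.

By the maximum principle, all solutions of $(dy-X_K)^{0,1}=0$ over $P_T$ stay in a compact set. A generic compactly supported perturbation of $K$, relative to the boundary, makes the solution spaces over all pieces of the subdivision regular. Over the faces (3) they are products of regular spaces. Since trees have no automorphisms, the choices can be made equivariant under relabelling of the leaves.

By semimonotonicity a nonconstant holomorphic sphere has $c_1\geq1$. A bubble would therefore leave a regular configuration whose expected dimension is lower by at least two. So there is no bubbling in moduli spaces of dimension zero or one.

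We assign to $T$ the signed count of rigid solutions over $P_T$, weighted by topological energy. The ends of the one-dimensional moduli spaces come from the breaking of a Floer cylinder and from the faces (1)--(3). Contributions from interior walls of the subdivision cancel in pairs. Hence the complexes $\CF(H_k,J_k)$ form an algebra over $\Omega B\cP$. By construction a point of $\cD(2)$ gives the pair-of-pants product, a point of $\cD(1)$ gives a continuation map, and chains on $\cD(1)\simeq S^1$ give the usual circle action.

\topic{Rectification}

Rectify to an algebra $(A_k)_{k\geq1}$ over $\cP$. Add the colour $0$ and let $A_0$ be the chain complex of the point $\cD(0)$. Operations with inputs in $A_0$ are defined by composition in the operad. The generator of $H(A_0)$ is then a unit, because a continuation map from $(H_k,J_k)$ to itself is the identity on cohomology.

From now on we keep only operations of positive arity. The operad $\cD$ is weakly equivalent to $\cF$, see \cite{GS}, and singular chains are monoidally equivalent to semi-algebraic chains \cite{HLTV}. So we can rectify to an algebra over the coloured version of $C_*(\cF)$, still regarded as an operad without identities. The identity element of $\cF(1)$ acts on each $A_k$ by an idempotent that induces the identity on cohomology. We pass to its image, which is a quasi-isomorphic subalgebra. The same element, viewed as an operation from colour $k$ to colour $k+1$, defines multiplication by $z$, and all operations are $\Lambda[z]$-multilinear.

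To compare two sets of choices, carry out the construction with two colours in each weight, extending both given sets of data. After rectification the identity element of $\cF(1)$ gives an isomorphism between the two resulting subalgebras. This proves Proposition \ref{floer}.\qed

\end{document}
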